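\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\FP}{\mathrm{FP}_\infty}

\title[Homology growth via determinants]{Homology growth of polynomially growing mapping tori via determinants}
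\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Andrew, Guerch, Hughes and Kudlinska on the vanishing of homology growth for mapping tori of polynomially growing automorphisms. An elementary determinant estimate replaces the theory of cheap rebuildings. A single combination theorem, which needs no invariant tree, replaces the geometry of free factor graphs and the invariant splittings of right-angled groups. The proof also covers twisted automorphisms of right-angled Artin groups.
\end{abstract}

\maketitle

\section{Introduction}

A sequence $(\Gamma_k)$ of finite index subgroups of a group $\Gamma$ is a \emph{Farber sequence} if, for each $\gamma\neq1$, the proportion of cosets of $\Gamma_k$ fixed by $\gamma$ tends to zero. The basic example is a descending chain of normal subgroups with trivial intersection. If $\Gamma$ has a finite classifying space, then its $\ell^2$-Betti numbers give the growth of rational homology along such a chain, by a theorem of L\"uck \cite{Lueck94}. Homology in positive characteristic and integral torsion are harder to control, and they can behave differently from rational homology even for right-angled Artin groups \cite{AOS}.

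Andrew, Guerch, Hughes and Kudlinska \cite[Theorem~A]{AGHK} showed that all these growth rates vanish for several families of mapping tori, extending the free-by-cyclic case \cite{AHK}. Our purpose is to give a simpler proof of their theorem, in the following form.

\begin{thmx}\label{main}
Let $G$ be one of the following:
\begin{itemize}
\item a residually finite hyperbolic group;
\item a residually finite group which is hyperbolic relative to finitely many virtually polycyclic subgroups;
\item a right-angled Artin group;
\item a right-angled Coxeter group.
\end{itemize}
Suppose that $\phi\in\Aut(G)$ grows polynomially, or just subexponentially, and let $(\Gamma_k)$ be a Farber sequence of $\Gamma=G\rtimes_\phi\Z$. Then, for all $j\geq0$ and all fields $\KK$,
\begin{equation}\label{eq:main}
\lim_{k\to\infty}\frac{\dim_\KK H_j(\Gamma_k,\KK)}{[\Gamma:\Gamma_k]}=0
\quad\text{and}\quad
\lim_{k\to\infty}\frac{\log|H_j(\Gamma_k,\Z)_\tors|}{[\Gamma:\Gamma_k]}=0.
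\end{equation}
\end{thmx}

For right-angled Artin groups, the statement in \cite{AGHK} also asks that $\phi$ be untwisted. We do not need this.

\medskip

The original proof goes through the cheap rebuilding property of Abert, Bergeron, Fraczyk and Gaboriau \cite{ABFG}. To verify that property one needs $\phi$-invariant trees. For free products they are obtained from the work of Guirardel and Horbez on boundaries of free factor graphs \cite{GH}, and for right-angled groups from the work of Fioravanti \cite{Fio}. Our proof uses none of these three works, and it neither uses nor proves the cheap rebuilding property.

The main observation is that the tree need not be invariant. Let $G$ act on a tree with vertex set $V$ and edge set $E$. If $\phi$ preserves the conjugacy class of each vertex stabiliser, then the action on the \emph{set} $V$ extends to $\Gamma$. The extended action need not respect adjacency, but $\Gamma$ still acts on the module $\Z E=\ker(\Z V\to\Z)$, sending edges to geodesics. The $\ell^1$-norm of a geodesic is its length. So, when edge stabilisers are trivial, the growth hypothesis tells us directly that $\Z E$ is presented over $\Z\Gamma$ by a matrix $1-F$ where the powers of $F$ grow subexponentially. The expansion $\log\det(1-zT)=-\sum z^n\tr(T^n)/n$ then shows that such a matrix contributes no homology growth.

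We call a group \emph{slow} if it has free resolutions assembled from matrices of this kind. In Section~\ref{sec:background} we prove from scratch that slow groups satisfy \eqref{eq:main}. In Section~\ref{sec:combination} we turn the observation above into a combination theorem, which we apply in Sections~\ref{sec:hyp} and~\ref{sec:ra}. For one-ended relatively hyperbolic groups we rely, as \cite{AGHK} does, on the JSJ decomposition and the Nielsen--Thurston classification.

\medskip

Several ideas are borrowed. The plan of propagating one property through splittings, and the reductions in Section~\ref{sec:hyp}, come from \cite{AGHK}. Mapping cones are used as in Lemma~\ref{lem:cone} by Li, L\"oh, Moraschini, Sauer and Uschold \cite{LLMSU}, and the shape of our resolutions is that of Turaev's matrix chains \cite{Turaev}. For free $G$, the matrix $1-F$ is the one used by L\"uck \cite[Section~7.4]{Lueck02} and Clay \cite{Clay} to study $\ell^2$-torsion. The expansion in traces is familiar from zeta functions and from $\ell^2$-Alexander torsion \cite{DFL}, and L\^e \cite{Le} bounds torsion growth by determinants. Lemma~\ref{lem:separator} is a check on generators of the kind made by Day and Wade \cite{DW} and by Fioravanti \cite[Section~5]{Fio}. For invariant splittings of general special groups, see \cite{FioGrowth}.

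\subsection{The relation with \texorpdfstring{$\ell^2$}{l2}-torsion}
Hughes and L\"uck \cite{HL} have shown that the mapping tori in \cite[Theorem~A]{AGHK} also have vanishing $\ell^2$-torsion. They conjecture that, under suitable finiteness assumptions, subexponential growth alone forces this. Our argument requires $G$ to act on a tree, so it leaves the homological counterpart open.

\begin{question}
Does Theorem~\ref{main} hold for every residually finite group $G$ with a finite classifying space?
\end{question}

\section{Background and slow groups}\label{sec:background}

Throughout, $G$ is a finitely generated group with word length $|\cdot|$, and $\Gamma=G\rtimes\langle t\rangle$, where $t^{-1}gt=\phi(g)$. Let $\chi\colon\Gamma\to\Z$ be the homomorphism with kernel $G$ and $\chi(t)=1$.

\subsection{Growth of automorphisms}\label{sec:growth}

A sequence of non-negative numbers is \emph{subexponential} if it is $O(c^n)$ for every $c>1$. The automorphism $\phi$ \emph{grows subexponentially} if $(|\phi^n(g)|)_{n\geq0}$ is subexponential for each $g\in G$. Polynomial growth, as defined in \cite[Section~2.1]{AGHK}, asks that each of these sequences be bounded by a polynomial.

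Subexponential growth passes to positive powers of $\phi$. It also passes to invariant undistorted subgroups, such as retracts and subgroups of finite index. Moreover, for $g\in G$ we have
\begin{equation}\label{eq:gn}
(tg)^n=t^ng_n,\qquad\text{where } g_n=\phi^{n-1}(g)\cdots\phi(g)g.
\end{equation}
If $\phi$ grows subexponentially then $|g_n|$ is subexponential, so conjugation by $tg$ grows subexponentially too.

A \emph{suspension} of a subgroup $H\leq G$ is a subgroup $H\rtimes\langle s\rangle\leq\Gamma$, where $s\in tG$ normalises $H$. One exists exactly when $\phi(H)$ is conjugate to $H$ in $G$. By the previous paragraph, if $\phi$ grows subexponentially and $H$ is a retract of $G$, then the automorphism of $H$ induced by $s$ grows subexponentially.

\subsection{Slow groups}

Modules are left modules unless we say otherwise, and matrices act on row vectors. For a matrix $D$ over $\Z\Gamma$, let $|D|$ be the sum of the absolute values of all coefficients of all its entries. This norm is submultiplicative. The \emph{support} of $D$ is the set of group elements occurring in its entries.

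\begin{defn}
A square matrix $F$ over $\Z\Gamma$ is \emph{slow} if
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} the sequence $|F^n|$ is subexponential;
\item\label{S2} for $n\geq1$, the identity of $\Gamma$ occurs in no diagonal entry of $F^n$;
\item\label{S3} $\chi$ is bounded below on the union of the supports of the $F^n$.
\end{enumerate}
\end{defn}

Condition \ref{S3} is there only so that we never have to consider the growth of $\phi^{-1}$. Note that if $F'$ and $F''$ are slow, then so is $\left(\begin{smallmatrix}F''&0\\D&F'\end{smallmatrix}\right)$ for any $D$, since the corner block of its $n$th power is $\sum_{i<n}(F')^iD(F'')^{n-1-i}$.

\begin{defn}
Let $H\leq\Gamma$. A free resolution $(C_*,\partial)$ of a $\Z H$-module is \emph{$n$-slow} if there are modules $U_j=(\Z H)^{r_j}$ of finite rank, with $U_j=0$ for $j<0$, such that
\begin{itemize}
\item $C_j=U_j\oplus U_{j-1}$ for $j\leq n$, and
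\item for $j<n$, the component $U_j\to U_j$ of $\partial_{j+1}\colon U_{j+1}\oplus U_j\to U_j\oplus U_{j-1}$ is $1-F_j$ for a slow matrix $F_j$.
\end{itemize}
A module is \emph{slow} if it has an $n$-slow resolution for each $n$. The group $H$ is \emph{slow} if the trivial $\Z H$-module $\Z$ is slow.
\end{defn}

Finite direct sums of slow modules are clearly slow.

\begin{lemma}\label{lem:cone}
If $\cdots\to M_1\to M_0\to M\to0$ is an exact sequence of $\Z H$-modules and every $M_i$ is slow, then $M$ is slow.
\end{lemma}

\begin{proof}
We show by induction on $n$ that every such $M$ has an $n$-slow resolution. For $n=-1$ any free resolution will do. For $n\geq 0$, the module $M'=\ker(M_0\to M)$ has an $(n-1)$-slow resolution $C'$ by induction. Take an $n$-slow resolution $C''$ of $M_0$ and lift the inclusion to a chain map $f\colon C'\to C''$. The mapping cone
\[
C_j=C''_j\oplus C'_{j-1},\qquad \partial_j(x,y)=\bigl(\partial''x+(-1)^jf(y),\,\partial'y\bigr),
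\]
is a free resolution of $M$. Put $U_j=U''_j\oplus U'_{j-1}$. For $j<n$, the component $U_j\to U_j$ of $\partial_{j+1}$ is block triangular with diagonal blocks $1-F''_j$ and $1-F'_{j-1}$. Hence $C$ is $n$-slow.
\end{proof}

\begin{prop}\label{prop:basic}
Let $H'\leq H\leq\Gamma$.
\begin{enumerate}
\item If $H'$ is slow, then $\Z[H/H']$ is a slow $\Z H$-module.
\item If $H'$ is slow and normal in $H$, and $H/H'$ is of type $\FP$ (for instance finite), then $H$ is slow.
\item If $H$ is infinite and virtually polycyclic, then $H$ is slow.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Inducing a free resolution from $H'$ to $H$ does not change its matrices.

(2) Apply (1) and Lemma~\ref{lem:cone} to a resolution of $\Z$ by finitely generated free $\Z[H/H']$-modules.

(3) If $H$ is infinite cyclic, choose a generator $h$ with $\chi(h)\geq0$. The matrix $(h)$ is slow, and $1-h\colon\Z H\to\Z H$ resolves $\Z$. In general, $H$ has a subnormal series which starts with an infinite cyclic group and has cyclic or finite quotients, so (2) applies repeatedly.
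\end{proof}

Rescaling $\chi$ by a positive constant does not affect slowness. So by (2), \emph{in proving that $\Gamma$ is slow we may replace $\phi$ by a positive power}. We may also replace $t$ by any element of $tG$.

\subsection{Homology growth of slow groups}

Fix a Farber sequence $(\Gamma_k)$ of $\Gamma$ and write $N=[\Gamma:\Gamma_k]$. In this subsection we suppress the index $k$; the terms ``bounded'' and $o(N)$ refer to $k\to\infty$. For a matrix $D$ over $\Z\Gamma$, let $\overline D$ be the integer matrix obtained by replacing each group element with its permutation matrix on $\Gamma_k\backslash\Gamma$. Its Euclidean operator norm satisfies $\|\overline D\|\leq|D|$. The Farber condition says that $\tr\overline\gamma=o(N)$ for each $\gamma\neq1$.

\begin{lemma}\label{lem:det}
Let $F$ be a slow $r\times r$ matrix and let $T=\overline F$.
\begin{enumerate}
\item We have $\dim\ker(1-T)=o(N)$.
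\item Pad $T$ with zeros to a square matrix of any size, and let $R$ be a matrix of that size with bounded norm and rank $o(N)$. Then $|\det(1-T+R)|\leq e^{o(N)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<\rho<1$. Since $\|T^n\|\leq|F^n|$, condition \ref{S1} shows that the eigenvalues of $T$ lie in the closed unit disc, and that $\|(1-zT)^{-1}\|\leq c_\rho$ for $|z|=\rho$, with $c_\rho$ independent of $k$. For each $n\geq1$ we have $|\tr T^n|\leq N|F^n|$, and $\tr T^n=o(N)$ by \ref{S2}. Dominated convergence gives
\[
\sigma:=\sum_{n\geq1}\rho^n\,|\tr T^n|=o(N).
\]

(1) All eigenvalues of $(1-\rho T)^{-1}$ have positive real part, so
\[
\frac{\dim\ker(1-T)}{1-\rho}\leq\tr\bigl((1-\rho T)^{-1}\bigr)\leq rN+\sigma.
\]
Thus $\limsup\dim\ker(1-T)/N\leq(1-\rho)r$. Now let $\rho\to1$.

(2) The polynomial $p(z)=\det(1-zT+R)$ has degree at most $rN$. For $|z|=\rho$ we have $\det(1-zT)=\exp\bigl(-\sum_{n\geq1}z^n\tr(T^n)/n\bigr)$, and therefore
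\[
|p(z)|=|\det(1-zT)|\cdot\bigl|\det\bigl(1+(1-zT)^{-1}R\bigr)\bigr|
\leq e^\sigma(1+c_\rho\|R\|)^{\rk R}=e^{o(N)}.
\]
The maximum principle for $z^{rN}p(1/z)$ on the disc of radius $1/\rho$ gives $|p(1)|\leq\rho^{-rN}e^{o(N)}$. Again let $\rho\to1$.
\end{proof}

\begin{thm}\label{thm:vanishing}
If $\Gamma$ is slow, then \eqref{eq:main} holds for all $j\geq0$ and all fields $\KK$.
\end{thm}

\begin{proof}
Take a $(j+1)$-slow resolution of $\Z$. The matrices $\overline\partial_{j+1}$ and $\overline\partial_j$ compute $H_j(\Gamma_k,\Z)$, so the rank $b_j$ of this group satisfies
\[
b_j+\rk\overline\partial_{j+1}+\rk\overline\partial_j=(r_j+r_{j-1})N.
\]
The two matrices have $1-\overline F_j$ and $1-\overline F_{j-1}$ as submatrices. By Lemma~\ref{lem:det}(1), their ranks are at least $r_jN-o(N)$ and $r_{j-1}N-o(N)$. Hence $b_j=o(N)$ and $\rk\overline\partial_{j+1}=r_jN+o(N)$.

Put $T=\overline F_j$ and $m=\dim\ker(1-T)$. Choose a nonsingular square submatrix $A_0$ of $1-T$ of size $r_jN-m$. Enlarge it, by $\ell$ rows and $\ell$ columns say, to a nonsingular square submatrix $A$ of $\overline\partial_{j+1}$ of size $\rk\overline\partial_{j+1}$. Both $m$ and $\ell$ are $o(N)$. The torsion subgroup of $H_j(\Gamma_k,\Z)$ is that of the cokernel of $\overline\partial_{j+1}$. By the Smith normal form, its order is the greatest common divisor of the minors of size $\rk\overline\partial_{j+1}$, and so is at most $|\det A|$.

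The matrices $A\oplus I_m$ and $(1-T)\oplus I_\ell$ both have size $r_jN+\ell$, have bounded norm, and contain $A_0$. Permute the rows and columns of the first so that the two copies of $A_0$ are in the same position. The difference $R$ of the two matrices then vanishes outside $m+\ell$ rows and $m+\ell$ columns, so it has rank $o(N)$. By Lemma~\ref{lem:det}(2),
\[
|H_j(\Gamma_k,\Z)_\tors|\leq|\det A|\leq e^{o(N)}.
\]
Finally, the universal coefficient theorem gives
\[
\dim_\KK H_j(\Gamma_k,\KK)\leq b_j+\log_2|H_j(\Gamma_k,\Z)_\tors|+\log_2|H_{j-1}(\Gamma_k,\Z)_\tors|,
\]
which is $o(N)$.
\end{proof}

\section{A combination theorem for slow mapping tori}\label{sec:combination}

We write $Z_G(K)$ for the centraliser of $K$ in $G$. The tree in the next theorem is not assumed to be $\phi$-invariant.

\begin{thm}\label{thm:combination}
Let $G$ act cocompactly and without inversions on a tree $Y$, and suppose that every vertex stabiliser has a slow suspension. Then $\Gamma$ is slow in each of the following cases.
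\begin{enumerate}[(a)]
\item Every edge stabiliser is slow.
\item The automorphism $\phi$ grows subexponentially, and there is a retraction $\pi\colon G\to K$ such that every edge stabiliser is conjugate to $K$, the element $t$ normalises both $K$ and $Q=Z_G(K)\cap\ker\pi$, and $\Lambda=K\rtimes\langle t\rangle$ is slow.
\end{enumerate}
\end{thm}

\begin{proof}
Let $V$ be the vertex set of $Y$. For one vertex $v$ in each orbit, choose a slow suspension $\widehat G_v$ of its stabiliser $G_v$. The natural maps $G/G_v\to\Gamma/\widehat G_v$ are bijections, and we use them to extend the action of $G$ on the set $V$ to $\Gamma$. The $\Z\Gamma$-module $\Z V=\bigoplus_v\Z[\Gamma/\widehat G_v]$ is slow by Proposition~\ref{prop:basic}(1). By Lemma~\ref{lem:cone}, it suffices to show that the kernel $M$ of the augmentation $\Z V\to\Z$ is slow.

Orient the edges $G$-equivariantly, and identify each edge with the difference of its endpoints. As $Y$ is a tree, the edges form a $\Z$-basis of $M$. In this basis, the difference $u-u'$ of any two vertices has $\ell^1$-norm $d(u,u')$.

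\medskip
\noindent\textbf{Case (a).}
Tensor $0\to\Z[\Gamma/G]\xrightarrow{1-t}\Z[\Gamma/G]\to\Z\to0$ over $\Z$ with $M$, using the diagonal action. This resolves $M$ by two copies of
\[
\Z[\Gamma/G]\otimes M\cong\Z\Gamma\otimes_{\Z G}M\cong\bigoplus_e\Z[\Gamma/G_e],
\]
where $e$ runs over representatives of the edge orbits. So $M$ is slow by Proposition~\ref{prop:basic}(1) and Lemma~\ref{lem:cone}.

\medskip
\noindent\textbf{Case (b).}
We convert slow resolutions of $\Z$ over $\Z\Lambda$ into slow resolutions of $M$.

\emph{Step 1: $M$ is an induced module.}
Choose representatives $e_i=u_i-u_i'$, for $1\leq i\leq r$, of the edge orbits, each with stabiliser $K$. If $K$ fixes $ge_i$, then for all $x\in K$ we have $g^{-1}xg=\pi(g^{-1}xg)=\pi(g)^{-1}x\pi(g)$, so $g\pi(g)^{-1}\in Q$. Hence the edges fixed by $K$ are exactly the $qe_i$ with $q\in Q$. They span a free $\Z Q$-module $P$ with basis $e_1,\dots,e_r$, and $M=\bigoplus_{g\in G/QK}gP$.

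The fixed set of $K$ is a subtree, so $P=M\cap\Z[V^K]$. The group $\Delta=Q\rtimes\Lambda$ normalises $K$, so it preserves $V^K$, and hence $P$. Since $\Gamma/\Delta=G/QK$, we obtain $M\cong\Z\Gamma\otimes_{\Z\Delta}P$.

\emph{Step 2: a resolution of $M$.}
Let $B=\Z\Gamma\otimes_{\Z Q}P$, a free $\Z\Gamma$-module with basis $1\otimes e_i$. It carries a commuting right action of $\Lambda$, given by
\[
(\gamma\otimes p)\lambda=\gamma\lambda\otimes\lambda^{-1}p,
\]
and $B\otimes_{\Z\Lambda}\Z=\Z\Gamma\otimes_{\Z\Delta}P\cong M$. Since $\Lambda\cap Q=1$, the group $\Lambda$ freely permutes the free abelian summands in $B=\bigoplus_{\gamma\in\Gamma/Q}\gamma\otimes P$. So $B$ is also free as a right $\Z\Lambda$-module.

Consequently $B\otimes_{\Z\Lambda}-$ takes free resolutions of $\Z$ over $\Z\Lambda$ to free resolutions of $M$ over $\Z\Gamma$. On matrices, it applies to each entry the ring homomorphism $\theta\colon\Z\Lambda\to\mathrm{Mat}_r(\Z\Gamma)$ which records the right action in the basis $1\otimes e_i$. It remains to show that $\theta(F)$ is slow whenever $F$ is a slow matrix over $\Z\Lambda$.

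\emph{Step 3: $\theta$ preserves slowness.}
If $\lambda^{-1}e_i=\sum_ja_{ij}e_j$ with $a_{ij}\in\Z Q$, then $\theta(\lambda)=(\lambda a_{ij})$. So $\theta(\lambda)$ is supported in $\lambda Q$. This coset contains the identity only if $\lambda=1$, and $\chi$ is constant on it. As $\theta(F)^n=\theta(F^n)$, conditions \ref{S2} and \ref{S3} pass from $F$ to $\theta(F)$.

For \ref{S1}, note that if $x\in K$ and $m\in\Z$, then
\[
|\theta(xt^m)|=d_m:=\sum_{i=1}^r d(t^{-m}u_i,\,t^{-m}u_i').
\]
Fix a base vertex $o$. Any vertex $u$ is fixed by some element $tg\in tG$, so \eqref{eq:gn} gives $t^{-m}u=g_mu$ for $m\geq0$. Thus $d(o,t^{-m}u)=O(|g_m|+1)$, and the sequence $(d_m)_{m\geq0}$ is subexponential. By \ref{S3}, there is a constant $c$ with $-c\leq\chi\leq cn$ on the support of $F^n$ for all $n$. Therefore
\[
|\theta(F)^n|\leq|F^n|\cdot\max_{-c\leq m\leq cn}d_m,
\]
which is subexponential.
\end{proof}

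\begin{cor}\label{cor:freeproduct}
Let $G=G_1\ast\dots\ast G_p\ast\mathbb F$ with $\mathbb F$ free, and let $\phi$ grow subexponentially. If each $G_i$ has a slow suspension, then $\Gamma$ is slow.
\end{cor}

\begin{proof}
Take a cocompact Bass--Serre tree with trivial edge stabilisers whose non-trivial vertex stabilisers are the conjugates of the $G_i$. The trivial group has the slow suspension $\langle t\rangle$. So case (b) applies, with $K=1$ and $Q=G$.
\end{proof}

\begin{remark}
If $G$ is free, $Y$ is its Cayley tree and $t$ fixes the base vertex, then $\theta(t)=tJ$, where $J$ is the Fox Jacobian of $\phi$. Step~3 then says that $|(tJ)^n|$ is the total length of the images of the generators under $\phi^n$.
\end{remark}

\section{Residually finite (relatively) hyperbolic groups}\label{sec:hyp}

Let $\calg$ be the class of groups which are hyperbolic relative to a finite, possibly empty, collection of virtually polycyclic subgroups. We use three standard facts.
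\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} A finitely generated undistorted subgroup of a group in $\calg$ is in $\calg$ \cite[Theorem~1.8]{DS}.
\item\label{R2} A group in $\calg$ has finitely many conjugacy classes of elements of finite order. See \cite[Theorem~4.2]{Osin} for non-parabolic elements and \cite[Chapter~8]{Segal} for virtually polycyclic groups.
\item\label{R3} A torsion-free group in $\calg$ is of type $\FP$ \cite[Theorem~0.1]{Dahmani}.
\end{enumerate}

We also use the JSJ decomposition, in the form below; see \cite[Corollary~9.20]{GL17} and \cite[Sections~3.3 and~4.1]{GL15}. Those references treat automorphisms preserving the peripheral conjugacy classes. Once the virtually cyclic peripheral subgroups are discarded, every automorphism has a power which does so \cite[Lemma~3.2]{MO}.

\begin{thm}[Guirardel--Levitt]\label{thm:jsj}
Let $G\in\calg$ be torsion-free and freely indecomposable, and let $\phi$ be any automorphism of $G$. Then $G$ splits as a finite graph of groups with infinite virtually polycyclic edge groups such that, after $\phi$ is replaced by a positive power, each vertex group $G_v$ is normalised by some $s\in tG$ for which one of the following holds:
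\begin{enumerate}
\item $G_v$ is virtually polycyclic;
\item $G_v\in\calg$ and $s$ centralises $G_v$;
\item $G_v=\pi_1(\Sigma)$ for a compact hyperbolic surface $\Sigma$, the incident edge groups are conjugate into boundary subgroups, and $s$ acts on $G_v$ by an automorphism induced by a homeomorphism $f$ of $\Sigma$.
\end{enumerate}
\end{thm}

If $G$ is itself virtually polycyclic, the splitting is a single vertex.

\begin{prop}\label{prop:oneended}
Let $G\in\calg$ be torsion-free and freely indecomposable. If $\phi$ grows subexponentially, then $\Gamma$ is slow.
\end{prop}

\begin{proof}
Take the splitting of Theorem~\ref{thm:jsj} and consider a vertex $v$ of type (3). We apply the Nielsen--Thurston classification \cite{FLP} (see \cite{Wu} for non-orientable surfaces). After passing to a power and isotoping, we can cut $\Sigma$ along finitely many disjoint, two-sided, homotopically non-trivial simple closed curves into $f$-invariant pieces, on each of which $f$ is isotopic to the identity or to a pseudo-Anosov map.

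Suppose that there is a pseudo-Anosov piece. Let $c$ be a non-peripheral simple closed geodesic in it, represented by $g\in G_v$. The intersection numbers $i(f^n(c),c)$ grow exponentially \cite[Expos\'e~12]{FLP}; for a non-orientable piece, apply this in the orientation cover. The edge groups incident to $v$ are elliptic in the $G_v$-tree dual to $c$. So we can refine the splitting at $v$ to get a $G$-tree containing this $G_v$-tree. There, $s^{-n}gs^n$ has translation length $i(f^n(c),c)$. But translation length is at most a constant multiple of word length in $G$, and $|s^{-n}gs^n|$ is subexponential. This is a contradiction.

So $f$ is isotopic to the identity on each piece, and the fundamental group of each piece is centralised by an element of $sG_v$. Refine the splitting along the cutting curves, at every vertex of type (3). The new edge groups are infinite cyclic, and all vertices are now of type (1) or (2).

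A vertex group of type (1) has an infinite virtually polycyclic suspension. One of type (2) has a suspension $G_v\times\Z$, with $G_v$ of type $\FP$ by \ref{R3}. These suspensions and all the edge groups are slow by Proposition~\ref{prop:basic}, so Theorem~\ref{thm:combination}(a) applies.
\end{proof}

\begin{thm}\label{thm:hyp}
Let $G\in\calg$ be residually finite. If $\phi$ grows subexponentially, then $\Gamma$ is slow.
\end{thm}

\begin{proof}
By \ref{R2} and residual finiteness, $G$ has a torsion-free characteristic subgroup $G'$ of finite index, and $G'\in\calg$ by \ref{R1}. Pass to a power of $\phi$ which acts trivially on $G/G'$. Then $G'\rtimes\langle t\rangle$ is normal of finite index in $\Gamma$. By Proposition~\ref{prop:basic}(2), we may therefore assume that $G$ is torsion-free.

Let $G=G_1\ast\dots\ast G_p\ast\mathbb F$ be a Grushko decomposition. Automorphisms permute the conjugacy classes of the $G_i$, so after passing to a further power each $G_i$ has a suspension. As $G_i$ is a retract, it lies in $\calg$ by \ref{R1}, and the automorphism induced on it grows subexponentially. The suspension is slow by Proposition~\ref{prop:oneended}, and Corollary~\ref{cor:freeproduct} finishes the proof.
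\end{proof}

\section{Right-angled Artin and Coxeter groups}\label{sec:ra}

Let $G=G_L$ be the right-angled Artin or Coxeter group of a finite graph $L$. We identify a set $J$ of vertices with the subgraph it induces. It generates a copy of $G_J$, and killing the other vertices defines a retraction $G\to G_J$. Let $\Aut^0(G)$ be the group generated by the following automorphisms, each of which fixes the vertices not mentioned:
\begin{enumerate}
\item \emph{partial conjugations}, which conjugate all vertices of one component of $L\setminus\st(w)$ by the vertex $w$;
\item in the Artin case only, \emph{transvections} $u\mapsto uw$, where $u\neq w$ and $\lk(u)\subseteq\st(w)$;
\item in the Artin case only, \emph{inversions} $u\mapsto u^{-1}$.
\end{enumerate}
We call $w$ the \emph{multiplier}. The group $\Aut^0(G)$ contains the inner automorphisms. It has finite index in $\Aut(G)$, by \cite{Laurence} for Artin groups and by \cite{Tits,Muehlherr} for Coxeter groups.

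\begin{lemma}\label{lem:separator}
Let $S$ be a possibly empty set of vertices which is minimal subject to $L\setminus S$ being disconnected. Let $J$ be either $S$ or $S\cup C$, where $C$ is a component of $L\setminus S$ which, in the Artin case, has at least two vertices. Then every element of $\Aut^0(G)$ maps $G_J$ onto a conjugate of itself.
\end{lemma}

\begin{proof}
It is enough to check the generators. Inversions preserve $G_J$, and so do generators with multiplier in $J$. Consider a generator with multiplier $w\notin J$. If $J=S$, let $C$ be any component of $L\setminus S$ not containing $w$. In both cases $J\subseteq S\cup C$ and $w\notin S\cup C$, so $\st(w)\cap C=\emptyset$. By minimality of $S$, every vertex of $S$ has a neighbour in $C$.

It follows that $(S\cup C)\setminus\st(w)$ is connected. So a partial conjugation with multiplier $w$ acts on $G_J$ either trivially or as conjugation by $w$. In the Artin case every $u\in J$ has a neighbour in $C$, so $\lk(u)\not\subseteq\st(w)$. Hence a transvection with multiplier $w$ acts trivially on $G_J$.
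\end{proof}

\begin{thm}\label{thm:ra}
Let $G=G_L$ be a right-angled Artin or Coxeter group. If $\phi$ grows subexponentially, then $\Gamma$ is slow.
\end{thm}

\begin{proof}
We induct on the number of vertices of $L$. If $L$ is complete, then $\Gamma$ is infinite and polycyclic, hence slow. Otherwise, deleting all but two non-adjacent vertices disconnects $L$, so there is a set $S$ as in Lemma~\ref{lem:separator}. Let $K=G_S$, with its retraction $\pi\colon G\to K$.

The group $G$ is the amalgam over $K$ of the groups $G_{S\cup C}$, where $C$ runs over the components of $L\setminus S$. We view this as a graph of groups with a central vertex carrying $K$, joined by an edge to a vertex carrying $G_{S\cup C}$ for each $C$. In the Artin case, if $C$ is a single vertex then $G_{S\cup C}=K\times\Z$, and we replace the corresponding edge and vertex by a loop at the centre. All edge groups equal $K$.

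Pass to a power of $\phi$ lying in $\Aut^0(G)$. By Lemma~\ref{lem:separator}, every vertex group has a suspension, and we may choose $t$ to normalise $K$. The vertex groups are retracts defined by proper subgraphs of $L$. So all their suspensions, including $K\rtimes\langle t\rangle$, are slow by induction. Since $t$ normalises $K$, it also normalises $Z_G(K)$. We now apply Theorem~\ref{thm:combination} to the Bass--Serre tree.

\smallskip
\noindent\textbf{Case 1:} \emph{$G$ is a Coxeter group.}
The kernel of $\pi$ is the normal closure of a set of vertices, so partial conjugations preserve it. Hence $t$ normalises $Q=Z_G(K)\cap\ker\pi$, and (b) applies.

\smallskip
\noindent\textbf{Case 2:} \emph{$G$ is an Artin group and $K$ has trivial centre.}
As $\pi$ maps $Z_G(K)$ into the centre of $K$, we have $Q=Z_G(K)$, and (b) applies again.

\smallskip
\noindent\textbf{Case 3:} \emph{$G$ is an Artin group and $K$ has non-trivial centre.}
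Then $K$ is the direct product of $\Z$ and a right-angled Artin group, and the latter has a finite classifying space. So the conjugates of $K$ are slow by Proposition~\ref{prop:basic}, and (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $\Gamma$ is slow by Theorem~\ref{thm:hyp} or Theorem~\ref{thm:ra}. Now apply Theorem~\ref{thm:vanishing}.
\end{proof}

\end{document}
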